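\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Two-Photon Decays of Heavy Mesons with Arbitrary Spin at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the order-$\alpha_s$ corrections to the two-photon
widths of heavy quark-antiquark states with arbitrary orbital angular momentum
$L$, for singlets, triplets and both photon helicity configurations. So far
they were available only for $L\le2$. The on-shell amplitude is evaluated at
a complex relative momentum of vanishing square, where it generates all
partial waves at once.

The corrections stay bounded as the spin grows. For total spin $J=L$ and
$J=L+1$ the correction factor tends to $1-4\alpha_s/\pi$. For singlets we also
give the one-loop quark-antiquark coefficients to all orders in the quark
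velocity $v$, with an explicit formula at order $\alpha_sv^2$. The known S-,
P- and D-wave results at one loop follow as special cases.
\end{abstract}
\maketitle

\section{Introduction}

A two-photon width measures the charges of the constituents of a meson and
their wave function at short distances. It thus tests the assignment of a
resonance to a quark-antiquark level. For orbitally excited charmonium and
bottomonium, where many levels are still missing, such a test needs
predictions well beyond the lowest partial waves.

Quark models provide these predictions from the Born graphs. Ackleh, Barnes
and Close~\cite{AB,ABC} obtained relativistic overlap formulae and their
nonrelativistic limits for every angular momentum. M\"unz~\cite{Mu} used the
Salpeter equation and the Mandelstam formalism to include off-shell quarks and
negative energy components. He computed widths up to spin six for light mesons
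and up to spin four for heavy ones, and found large relativistic effects in
both cases. Later relativistic calculations include~\cite{EFG,WWJJ}. In the
Salpeter approach, however, gluons enter only through the instantaneous
kernel. The vertex and self-energy graphs and part of the box graph are
absent. For heavy quarks the resulting error is of relative order $\alpha_s$,
and it cannot be estimated by comparing parameter sets.

Nonrelativistic QCD (NRQCD)~\cite{BBL} treats these corrections
systematically, but they have been calculated one partial wave at a time. The
one-loop terms are due to Harris and Brown~\cite{HB} for $^1S_0$, to Barbieri
et al.~\cite{BCGR} and Sang et al.~\cite{SFJL} for $^3P_{0,2}$, and to Yang et
al.~\cite{YSZZZ} for $^1D_2$. For these four states two-loop results exist as
well~\cite{CM,SFJL,YSZZZ}, see~\cite{TFF,ZWYW} for recent analyses. The term of
order $\alpha_sv^2$ was obtained for $^1S_0$ in~\cite{JYSX,GMC}. For general
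$L$, Hoang and Ruiz-Femen\'{\i}a~\cite{HR} constructed the NRQCD currents and
their anomalous dimensions. We know of no one-loop two-photon coefficient for
any state with $L\ge3$.

In this paper we determine the one-loop coefficients for all $L$, and the
terms of order $\alpha_sv^2$ for all singlets. We use three established tools:
the threshold expansion~\cite{BS}, the representation of harmonic polynomials
on the complex null cone~\cite{BT}, and the one-loop Compton amplitudes of
Milton, Tsai and DeRaad~\cite{MTD} in the form given by Denner and
Dittmaier~\cite{DD}. Their combination replaces the $L$-fold differentiation of
loop graphs by the Taylor expansion of six functions of one variable. The
coefficients do not depend on a model for the binding. They apply to heavy
quarkonia and positronium, but not to light mesons.

\section{One-Loop Calculation of Two-Photon Widths for Arbitrary Spin}

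\subsection{Widths from Amplitudes at Null Relative Momentum}

We set the quark pole mass $m$ to one. The quarks have momenta
$p_{1,2}=(E,\pm\vec p\,)$ and the photons $k_{1,2}=E(1,\pm\hat z)$. We write
\begin{equation}
E^2=1+\vec p^{\,2},\qquad \beta=|\vec p\,|/E,\qquad x=p_z,\qquad
\kappa=C_F\alpha_s/\pi,\qquad C_F=4/3 .
\end{equation}
In NRQCD the quark-antiquark contribution to the decay amplitude is the
integral of the wave function times the hard part $A(\vec p\,)$ of the on-shell
annihilation amplitude~\cite{BBL,BS}. The hard part is a power series in
$\vec p$. It is integrated term by term, and the moments of the wave function
stand for NRQCD matrix elements.

Between Pauli spinors we have $A=S+\vec T\cdot\vec\sigma$, where $S$ acts on
singlets and $\vec T$ on triplets. By parity it suffices to treat one photon
pair with helicity difference $\lambda=0$ and one with $\lambda=2$. Charge
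conjugation makes $S$ even and $\vec T$ odd in $\vec p$, so that $L$ is even
for singlets and odd for triplets. The selection rules of Yang~\cite{Ya}
exclude $\lambda=2$ for singlets and $\lambda=0$ for odd $J$. With
$\vec e=-(\hat x+i\hat y)/\sqrt2$ and $\rho=\vec p\cdot\vec e$, the Born graphs
in nonrelativistic normalization are, up to phases and a common constant,
\begin{equation}
A^{(0)}_{\lambda=0}=\frac{1+\vec\sigma\cdot\vec p/E}{E^2-x^2},\qquad
A^{(0)}_{\lambda=2}=\frac{2\rho}{E^2-x^2}
\left[\vec\sigma\cdot\vec e-\frac{\rho\,\vec\sigma\cdot\vec p}{E(E+1)}\right].
\label{born}
\end{equation}

Any power series has a unique decomposition
$A=\sum_{n,k}(\vec p^{\,2})^k\,Y_{nk}(\vec p\,)$ with harmonic polynomials
$Y_{nk}$ of degree $n$. An $L$-wave selects $n=L$, and the term $k$ is of
relative order $v^{2k}$. The leading term $Y_{L0}$ agrees with the part of
degree $L$ of $A$ on the complex cone $\vec p^{\,2}=0$, and a harmonic
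polynomial is fixed by its values on this cone~\cite{BT}. Hence the leading
terms of all partial waves follow from the amplitude at $E=1$, with $x$ as a
free variable.

On the cone, rotational symmetry about $\hat z$ and the selection rules leave
\begin{align}
\lambda=0:\quad&\vec T=f\,\vec p+g\,(\hat z-\tfrac12x\vec p\,),\label{T0}\\
\lambda=2:\quad&\vec T=2\rho\left[a\,\vec e+b\,(\rho\hat z-x\vec e\,)
-\tfrac12c\,\rho\,\vec p\,\right].\label{T2}
\end{align}
Here $S,f,a,c$ are even and $g,b$ are odd functions of $x$. We write
$a=\sum_na_nx^n=a^{(0)}+\kappa a^{(1)}$, and likewise for the other functions.
Coefficients with a negative index are zero. Equation~(\ref{born}) gives
\begin{equation}
S^{(0)}=f^{(0)}=a^{(0)}=c^{(0)}=\frac1{1-x^2},\qquad g^{(0)}=b^{(0)}=0 .
\label{tree}
\end{equation}

To couple spin and orbital angular momentum, we normalize the solid harmonics
by $|L,0\rangle=x^L$ on the cone. Then
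\begin{equation}
x^{L-M}\rho^M=2^{-M/2}\,\frac{\sqrt{(L+M)!\,(L-M)!}}{L!}\;|L,M\rangle ,
\end{equation}
and $\vec\sigma\cdot\vec e$, $\sigma_z$, $-\vec\sigma\cdot\vec e^{\,*}$
represent the spin components $+1,0,-1$. Since
$\vec p=\rho\vec e^{\,*}+x\hat z-x^2\vec e/(2\rho)$, the part of degree $L$
of~(\ref{T2}) is
\begin{equation}
2\rho x^{L-1}\big(a_{L-1}-b_{L-2}+\tfrac14c_{L-3}\big)\vec e
+\rho^2x^{L-2}\big(2b_{L-2}-c_{L-3}\big)\hat z
-\rho^3x^{L-3}c_{L-3}\,\vec e^{\,*}.
\end{equation}
In~(\ref{T0}) the structure $x^{L-1}\vec\sigma\cdot\vec p$ has $J=L-1$ and
squared norm $(2L+1)/L$.

The moment of $x^L$ in the orbital state with $M=0$ has modulus
$\sqrt{(2L+1)/4\pi}\,|R^{(L)}(0)|$, where $R^{(L)}$ is the $L$-th derivative of
the radial wave function. Inserting the Clebsch--Gordan coefficients and
averaging over the $2J+1$ states, we find
\begin{equation}
\Gamma=\Gamma_L\sum_{\lambda=0,2}W\,C^2,\qquad
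\Gamma_L=\frac{3e_q^4\alpha^2\,|R^{(L)}(0)|^2}{m^{2L+2}} ,
\label{width}
\end{equation}
with the quark charge $e_q$ and the usual normalization at $L=0$. The weights
and coefficients are, with $d=4L^2-5L+4$,
\begin{equation}
\renewcommand{\arraystretch}{1.7}
\begin{array}{lccc}
 &\;\lambda\;& W & C\\ \hline
{}^1L_L&0&1&S_L\\
{}^3L_{L+1}&2&\frac{(L+2)(L+3)}{L(2L+3)}&a_{L-1}\\
{}^3L_{L+1}&0&\frac{L+1}{2L+3}&g_L\\
{}^3L_L&2&\frac{(L-1)(L+2)}{L^2}&a_{L-1}-\frac{L+1}{L-1}\,b_{L-2}\\
{}^3L_{L-1}&0&\frac{(2L+1)^2}{L(2L-1)}&
 f_{L-1}-\frac12g_{L-2}+\frac{L}{2L+1}\,g_L\\
{}^3L_{L-1}&2&\;\frac{(L+1)\,d^2}{4L^2(L-1)(L-2)(2L-1)}\;&
 \frac{2(L-1)(L-2)a_{L-1}-2(L-2)(2L+1)b_{L-2}+L(2L+1)c_{L-3}}{d}
\end{array}
\label{WC}
\end{equation}
The fourth and sixth rows occur only for $L\ge3$. At Born level $C=1$, except
that $C=0$ in the third row. This reproduces the ratio
$15/4$ of the $^3P_0$ and $^3P_2$ widths, and the ratios $919/100:1:1$ of the
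$^3F_2$, $^3F_3$ and $^3F_4$ widths~\cite{ABC}.

\subsection{Quark-Antiquark Annihilation at One Loop}

For a color singlet pair the one-loop graphs are those of QED, with
$\alpha/\pi$ replaced by $\kappa$ in the loop. They follow by crossing from the
Compton amplitudes ${\cal M}={\cal M}_0+{\cal M}_1$ in Eqs.~(2.7), (3.2)
and~(3.3) of~\cite{DD}. These are renormalized on shell, with a gluon mass
$m_g$ as infrared regulator. Their invariants become
\begin{equation}
s=1-2E(E-x),\qquad u=1-2E(E+x),\qquad t=4E^2 ,
\end{equation}
and we put $w_m=w-1$ for $w=s,u$. We need five helicity configurations, listed
in the order incoming electron, incoming photon, outgoing electron, outgoing
photon:
\begin{equation}
\begin{array}{c|ccccc}
i&1&2&3&4&5\\
 &({+}{+}{-}{-})&({+}{-}{-}{+})&({+}{+}{+}{-})&({+}{-}{-}{-})&({+}{+}{+}{+})\\
\hline
s_m^2u_m{\cal M}_0/(8\pi\alpha)\;&t\sqrt{-t}&st\sqrt{-t}&rt&r^2\sqrt{-t}&
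 r(s_m^2+t)\\[1mm]
Z_i/N_i&\dfrac{u_m}{2t}&\dfrac{s_mu_m}{2st}&\dfrac{s_m}{4t}&
 \dfrac{s_mu_m}{4r^2}&\dfrac{s_mu_m}{4(s_m^2+t)}
\end{array}
\label{input}
\end{equation}
Here $r^2=1-su$ and $\kappa Z_i={\cal M}_1/{\cal M}_0$. The quantity $N_i$ is
the curly bracket of the corresponding amplitude in Eq.~(3.2) of~\cite{DD}, a
combination of scalar integrals with rational coefficients.

At fixed $x$ each scalar integral is a Taylor series in $\beta^2$ plus odd
powers of $\beta$, some of them multiplied by $\ln\beta$. The odd powers are
the potential region of the threshold expansion and belong to the wave
function. The even powers are the hard region~\cite{BS}. With
$\theta=\artanh\beta$, $\ell_w=\ln(1-w)$ and $F_w=\pi^2/6-{\rm Li}_2(w)$, the
hard parts of the integrals in Eq.~(3.3) of~\cite{DD} are
\begin{gather}
B'=-1-\ln m_g,\qquad B_{mm}=-2\beta\theta,\qquad
C_{mmm}=\frac{4\theta^2-\pi^2}{2t},\nonumber\\
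B_w\equiv B_{0m}(w)=-\frac{w_m\ell_w}{w},\qquad
C_w\equiv C_{0mm}(w)=\frac{F_w}{w_m},\label{hard}\\
D_w\equiv D_{m0mm}(t,w)=\frac{4\theta(\ell_w-\ln m_g)+\Xi}{\beta t\,w_m},
\qquad \Xi=2\int_0^{2\theta}\!\frac{y\,dy}{\sinh y}.\nonumber
\end{gather}
The form of $\Xi$ follows by differentiating the dilogarithms with respect to
$\theta$. The remaining integral $C_{m0m}$ has a finite hard part at $\beta=0$
and is always multiplied by $t-4$, so it drops out on the cone.

On the cone $t=4$, $s=2x-1$, $u=-2x-1$ and $r^2=4x^2$. Moreover
$B_{mm}/(t-4)=-1/2$, $C_{mmm}=-\pi^2/8$ and
$D_w=(1+\ell_w-\ln m_g)/w_m$. We define
\begin{equation}
\ell=\ln(2-2x),\quad F=\frac{\pi^2}6-{\rm Li}_2(2x-1),\quad
G=\frac{\ell}{1-2x},\quad K=\frac{G-1}{1-2x},
\end{equation}
and denote $x\to-x$ by a bar. The gluon mass cancels in each bracket, leaving
\begin{align}
N_1={}&2(1-x)+\frac8{1+x}-\frac{1-x}2\pi^2+4(1-x)^2G-4(1-x^2)\bar G
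 -2F+2\,\frac{1-x}{1+x}\bar F,\nonumber\\
N_2={}&\frac{1-x}{1+x}+\frac{4(1-2x)}{1-x^2}+\frac{\pi^2}4-2\ell
 +\frac{2(1+x+2x^2)}{1+x}\bar G-\frac{2\bar F}{(1+x)^2},\nonumber\\
N_3={}&4x+\frac{16}{1-x}-\frac{1+x^3}{x^2}\pi^2+\frac{4(1+x)}x\ell
 -\frac{4(1+5x+2x^2)}x\bar G\nonumber\\
 &+\frac{2(1-2x)(1+x)}{x^2(1-x)}F+\frac{2(1+x+2x^2)}{x^2(1+x)}\bar F,\nonumber\\
N_4={}&-\frac{2x^2}{(1+x)(1+2x)}-\frac{8x^2}{1-x^2}-4x+\frac{2+x}{2x}\pi^2
 -4\ell+\frac{4(1+5x+7x^2)}{(1+2x)^2}\bar\ell\nonumber\\
 &-\frac{2(1-x)}xF-\frac{2(1+2x)}x\bar F,\nonumber\\
N_5={}&3-\frac{5-6x}{1-4x^2}-\frac{20-12x}{1-x^2}+\frac{3-x+x^2}{2x^2}\pi^2
 +2\left[\frac{1-x}{(1-2x)^2}-\frac{3-x}x\right]\ell\nonumber\\
 &+2\left[\frac{3+x}x-\frac{1+7x+2x^2}{(1+2x)^2}\right]\bar\ell
 -\frac{(1-x)(3-2x)}{x^2}F-\frac{3(1+x)}{x^2}\bar F .
\label{N}
\end{align}

Next we translate helicities into spin components. In the Compton
center-of-mass frame, the helicity of an electron equals its rest-frame spin
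component opposite to the accompanying photon. This description is covariant,
and it fixes the spinors up to factors which cancel in $Z_i$. After crossing,
the quark spin is therefore quantized along the direction $\vec n$ of $k_1$ in
the quark rest frame. The antiquark spin is quantized along the direction of
$k_2$ in the antiquark rest frame, which is $-\vec n$. On the cone the boost
gives
\begin{equation}
\vec n=\frac{\hat z-(1-x/2)\,\vec p}{1-x},\qquad
\vec p\cdot\vec n=\frac x{1-x}.
\end{equation}
The two null vectors orthogonal to $\vec n$ are
$\vec\nu=\rho\vec e^{\,*}+y\hat z-y^2\vec e/(2\rho)$ with $y=-x^2/(2-x)$ and
$y=x-2$.

A flip of the photon helicity corresponds to $\lambda=0$, and a flip of the
electron helicity to total spin component zero along $\vec n$. For $\lambda=0$,
therefore, $Z_1$ and $Z_2$ are the relative corrections to
$S\pm\vec T\cdot\vec n$, and $Z_3$ is the one to the part of $\vec T$
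orthogonal to $\vec n$. For $\lambda=2$, $Z_4$ and $Z_5$ are the relative
corrections to $\vec T\cdot\vec n$ and to one of the $\vec T\cdot\vec\nu$.
From~(\ref{T0}) and~(\ref{T2}),
\begin{align}
\lambda=0:\quad&\vec T=(1-x)g\,\vec n+[f+(1-x)g]\,\vec p,\nonumber\\
\lambda=2:\quad&\vec T\cdot\vec n=-\rho^2\,\frac{(2-x)a-2b+xc}{1-x},\qquad
\vec T\cdot\vec\nu=2\rho^2\Big[a+b(y-x)+\frac c4(y-x)^2\Big].
\end{align}
The zeros of the Born amplitudes in~(\ref{input}) settle the two remaining
choices. The factor $s=2x-1$ appears in $S-\vec T\cdot\vec n$, and the factor
$s_m^2+t=4(2-2x+x^2)$ appears for $y=-x^2/(2-x)$. Multiplying each Born value
by its $Z_i$, we obtain
\begin{align}
S^{(1)}+g^{(1)}+\frac{xf^{(1)}}{1-x}&=-\frac{N_1}{4(1-x)^2},\nonumber\\
S^{(1)}-g^{(1)}-\frac{xf^{(1)}}{1-x}&=-\frac{N_2}{2(1-x)},\nonumber\\
f^{(1)}+(1-x)g^{(1)}&=-\frac{N_3}{8(1+x)},\label{sys}\\
(2-x)a^{(1)}-2b^{(1)}+xc^{(1)}&=\frac{N_4}{2x^2},\nonumber\\
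(2-x)^2a^{(1)}-2x(2-x)b^{(1)}+x^2c^{(1)}&=\frac{N_5}2 .\nonumber
\end{align}

The first three equations determine $S^{(1)}$, $f^{(1)}$ and $g^{(1)}$. The
even part of the fourth gives $a^{(1)}$. The odd part of the fifth then gives
$b^{(1)}$, and the odd part of the fourth gives $c^{(1)}$. With the notation
$[\phi]_\pm=\phi\pm\bar\phi$ and
\begin{equation}
U=\frac14\frac{d}{dx}\frac{xF}{1-x}=\frac{F}{4(1-x)^2}-\frac{xG}{2(1-x)},
\end{equation}
the solution reads
\begin{align}
S^{(1)}&=[U]_+-\frac5{2(1-x^2)},\nonumber\\
g^{(1)}&=\frac1x\Big([U]_+-\frac{\pi^2}8\Big)-\frac x{2(1-x^2)},\nonumber\\
f^{(1)}&=-\frac2{1-x^2}+\frac{\pi^2}{8x^2}
 -\left[\frac F{4x^2}+\frac{1-3x}{2x}G\right]_+,\nonumber\\
a^{(1)}&=-\frac3{2(1-x^2)}+\frac{\pi^2}{8x^2}
 -\left[\frac F{4x^2}+\frac{1-3x}{2x}K\right]_+,\label{gen}\\
b^{(1)}&=-\frac1{2x}+\frac{\pi^2}{8x^3}
 +\left[\frac K2-\frac G{2x^2}-\frac{1+x}{4x^3}F\right]_-,\nonumber\\
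c^{(1)}&=a^{(1)}-\frac3{x^2}-\frac1{1-x^2}+\frac{3\pi^2}{4x^4}
 -\left[\frac{3-5x}{x^3}G+\frac{3-2x}{2x^4}F\right]_+ .\nonumber
\end{align}
It can be verified by inserting it into~(\ref{sys}) and comparing the
coefficients of $1,\pi^2,\ell,\bar\ell,F$ and $\bar F$.

Three properties of~(\ref{gen}) were not imposed and serve as checks. The
functions $S^{(1)},f^{(1)},g^{(1)}$ have the parity required by charge
conjugation. The unused even part of the fifth equation holds identically.
Finally, all poles at $x=0$ cancel.

\subsection{Singlet Amplitude at Finite Velocity}

For singlets the calculation remains short away from the cone. At arbitrary
velocity the Born values of $S\pm\vec T\cdot\vec n$ are in the ratio $1:-s$.
The relative correction to $S$ is therefore
\begin{equation}
Z_S=\frac{Z_1-sZ_2}{1-s}=\frac{u_m}{2t}\Big(N_2-\frac{N_1}{s_m}\Big).
\end{equation}
For general $t$ the two brackets of~\cite{DD} are
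\begin{align}
N_1={}&-s_m+\frac{2t}{u_m}B'+\frac{s+1}{s_m}B_s+\frac{s_m(3u-1)}{u_m^2}B_u
 -2s_m(C_{mmm}+C_s-C_u)\nonumber\\
 &-s_m(2s+u_m)D_s-s_m(s+1)D_u,\nonumber\\
N_2={}&\frac{s_m}{u_m}+\frac{2st}{s_mu_m}B'+\frac{s(3s-1)}{s_m^2}B_s
 +\frac{3su+s-2}{u_m^2}B_u-2C_{mmm}-\frac{2t}{u_m}C_u\nonumber\\
 &-tD_u+(st-3s+1)(D_s+D_u).
\end{align}
Using $s_m+u_m=-t$ we arrive at an expression symmetric in $s$ and $u$,
\begin{equation}
Z_S=-\frac12+B'+\frac{s_mu_m}{2t}\sum_{w=s,u}
\left[\frac{3w+1}{w_m^2}B_w+\frac{2C_w}{w_m}+(t-2)D_w\right].
\end{equation}
We insert~(\ref{hard}) and put $X=x/E$, $\omega=(1+\beta^2)\theta/\beta$,
$w_+=s$ and $w_-=u$. The gluon mass now survives in the term
$(\omega-1)\ln m_g$. This abelian soft singularity is absorbed by the NRQCD
matrix elements. In the $\overline{\rm MS}$ scheme $m_g$ is thereby replaced by
the factorization scale $\mu$, and
\begin{align}
Z_S={}&-\frac32+(\omega-1)\ln\mu-\frac{1+\beta^2}{4\beta}\,\Xi\nonumber\\
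&-\sum_\pm\frac{1\pm X}4\left[\Big(2\omega-3-\frac1{w_\pm}\Big)\ell_{w_\pm}
 +\frac{2F_{w_\pm}}{w_\pm-1}\right].
\label{ZS}
\end{align}
The coefficient of the solid harmonic $|L,0\rangle$ in the singlet amplitude is
then
\begin{equation}
{\cal C}_L(\vec p^{\,2})=\frac{(2L+1)!!}{2\,L!\,|\vec p\,|^L}
\int_{-1}^1\!dz\,P_L(z)\,\frac{1+\kappa Z_S}{E^2(1-X^2)}\bigg|_{X=\beta z}.
\label{allv}
\end{equation}
Its Taylor series contains the one-loop quark-antiquark coefficients of all
orders in $v$. The analogous result for the leptonic width of S-waves is due to
Bodwin et al.~\cite{BCLY}.

\section{Results and discussion}

\subsection{Two-photon Widths of Heavy Quarkonia}

All Taylor coefficients of~(\ref{gen}) can be expressed by two sequences. From
$G=\int_0^1dy\,[(2-y)(1-xy)]^{-1}$ we have
\begin{equation}
G_n=\int_0^1\frac{y^n\,dy}{2-y},\qquad G_0=\ln2,\qquad
G_n=2G_{n-1}-\frac1n .
\label{Gn}
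\end{equation}
The identities $F(0)=\pi^2/4$, $F'=-2G$ and $2K=G'-1/(1-x)$ give
$F_n=-2G_{n-1}/n$ for $n\ge1$ and $2K_n=(n+1)G_{n+1}-1$. It follows that
$U=\frac12\sum_nh_nx^n$, with
\begin{equation}
h_n=(n+1)\left[\frac{\pi^2}8-\sum_{k=1}^n\frac{G_{k-1}}k\right]
=(n+1)\int_0^1\!dy\,(1-y)^n\,\frac{\artanh y}{y}.
\label{hn}
\end{equation}
The two forms agree at $n=0$. They agree for all $n$ because an integration by
parts gives $\int_0^1dy\,(1-y)^{k-1}\artanh y=G_{k-1}/k$.

Expanding~(\ref{gen}) and using the recursion~(\ref{Gn}), we obtain our main
result. For even $L$,
\begin{equation}
S^{(1)}_L=h_L-\frac52 ,
\label{res1}
\end{equation}
and for odd $L$,
\begin{align}
g^{(1)}_L&=h_{L+1}-\frac12,\nonumber\\
f^{(1)}_{L-1}&=-2+\frac3{2L}+\frac{L+3}{2(L+1)}\,G_L,\nonumber\\
a^{(1)}_{L-1}&=-2+\frac{L(L-1)}{2(L+1)}\,G_L,\label{res3}\\
b^{(1)}_{L-2}&=(L-1)\left[\frac{L^2-3L-2}{4L(L+1)}\,G_L
 -\frac{L+2}{4L^2}\right],\nonumber\\
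c^{(1)}_{L-3}&=-3+\frac{(L-2)(L-3)}{2(L-1)}\,G_{L-2}
 +\Big(10-\frac4L\Big)G_{L-1}-\frac{6L}{L+1}\,G_L\qquad(L\ge3).\nonumber
\end{align}
Together with~(\ref{width}) and~(\ref{WC}), these formulae determine
$C=C^{(0)}+\kappa\delta$ for every state which can decay into two photons.
Three of the four series of states have a single Born amplitude. For them, at
leading order in $v$,
\begin{equation}
\Gamma=\Gamma_L\,W\left[1+\frac83\,\delta\,\frac{\alpha_s}\pi
+O(\alpha_s^2)\right],
\end{equation}
with
\begin{align}
\delta({}^1L_L)&=h_L-\frac52,\qquad\quad
\delta({}^3L_{L+1})=-2+\frac{L(L-1)}{2(L+1)}\,G_L,\nonumber\\
\delta({}^3L_L)&=-2+\frac{(L+1)(L+2)}{4L^2}+\frac{L^3+5L+2}{4L(L+1)}\,G_L .
\label{three}
\end{align}

Table~\ref{tab} lists all coefficients up to spin six. Its first five entries
coincide with the results of separate loop
calculations~\cite{HB,BCGR,SFJL,YSZZZ}. They include the $\lambda=0$ amplitude
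of $^3P_2$, which vanishes at Born level. To our knowledge the other entries
are new.

The behavior at large spin follows from the integral representations. The
substitutions $\tau=(1-y)^{n+1}$ in~(\ref{hn}) and $\tau=y^{n+1}$
in~(\ref{Gn}) give
\begin{equation}
h_n=\int_0^1\!d\tau\,\frac{\artanh(1-\tau^{1/(n+1)})}{1-\tau^{1/(n+1)}},
\qquad (n+1)G_n=\int_0^1\!\frac{d\tau}{2-\tau^{1/(n+1)}} .
\end{equation}
The function $\artanh(y)/y$ increases from the value one at $y=0$. Hence $h_n$
decreases to one, while $(n+1)G_n$ increases to one. For every allowed $L$ we
conclude that
\begin{equation}
-\frac32<\delta({}^1L_L)\le\frac{\pi^2}8-\frac52,\qquad
-2\le\delta({}^3L_{L+1})<-\frac32 ,
\end{equation}
and both sequences approach $-3/2$ monotonically.

The five coefficients in~(\ref{res3}) tend to $1/2$, $-2$, $-3/2$, $0$ and
$-5/2$, respectively. All three series in~(\ref{three}) thus share the limit
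\begin{equation}
1+\frac83\,\delta\,\frac{\alpha_s}{\pi}\;\longrightarrow\;
1-\frac{4\alpha_s}\pi\qquad(L\to\infty).
\end{equation}
For $J=L-1$ both helicities have $\delta\to-2$. No power or logarithm of $L$
enhances the one-loop term. Furthermore $g^{(1)}_L>1/2$ for every odd $L$. The
Born selection rule which forbids $\lambda=0$ for $J=L+1$~\cite{ABC} is
therefore broken at one loop for every spin.

The corrections are sizable. With $\alpha_s=0.2$ and $0.3$ as illustrative
values for bottomonium and charmonium, the $^3F_4$ width is multiplied by
$0.69$ and $0.53$. Within a multiplet the wave function cancels at leading
order in $v$, so that for instance
\begin{equation}
\frac{\Gamma({}^3F_3)}{\Gamma({}^3F_4)}
=1+\frac89\,(4\ln2-1)\,\frac{\alpha_s}\pi+O(\alpha_s^2,v^2).
\end{equation}
This equals $1.10$ and $1.15$ for the two couplings. The Salpeter widths
of~\cite{Mu} give about $1.24$ for bottomonium and $1.40$ to $1.45$ for
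charmonium. The radiative shift thus has the same sign as the relativistic one
and is roughly a third as large. The two factors should not simply be
multiplied, because a Salpeter kernel with gluon exchange already contains a
regulator-dependent part of the hard box graph.

One qualification concerns the states with $J=L-1\ge2$. The tensor force mixes
them with the $(L-2)$-wave, and an operator containing the chromoelectric field
has the same quantum numbers, see~\cite{MW} for $J=2$. With the velocity
scaling of~\cite{BBL}, both contribute at the same order as the $L$-wave
itself. For these states our result is the coefficient of the $L$-wave
operator, and the physical width needs these further terms.

The formulae hold for positronium with $3e_q^4\to1$ and $\kappa\to\alpha/\pi$.
For principal quantum number $n$ the Coulomb wave functions give
\begin{equation}
\Gamma_L=\frac{m\,\alpha^{2L+5}}{2\,n^{2L+4}}\,\frac{(n+L)!}{(n-L-1)!}
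\left[\frac{L!}{(2L+1)!}\right]^2 .
\end{equation}
Since $v^2\sim\alpha^2$, Eq.~(\ref{three}) then supplies the complete
correction of relative order $\alpha$ for the three series.

\subsection{Relativistic Corrections for Singlet States}

We now expand~(\ref{allv}) to first order in $\vec p^{\,2}$. To this order
$\omega=1+4\beta^2/3$ and $(1+\beta^2)\Xi/(4\beta)=1+10\beta^2/9$, and
$s=2\xi-1$ with $\xi=X-\beta^2(1-X)$. Equation~(\ref{ZS}) becomes
\begin{equation}
\frac{Z_S}{1-X^2}=
\frac{-\frac52+\beta^2\left(\frac43\ln\mu-\frac{10}9\right)}{1-X^2}
+\left[E^2U(\xi)-\frac{2\beta^2}3\,\frac{\ln(2-2X)}{1-X}\right]_+ ,
\end{equation}
where the bracket is symmetrized in $X$.

The coefficient of $X^n$ in $E^2U(\xi)$ is
$\frac12[h_n+\beta^2(n+1)(h_n-h_{n+1})]$. In $\ln(2-2X)/(1-X)$ it is
$\ln2-\sum_{k=1}^n1/k$. Each power $X^n/E^2$ equals $x^n/E^{n+2}$, and the
$L$-wave part of $x^{L+2}$ is
$\vec p^{\,2}\,|L,0\rangle\,(L+1)(L+2)/[2(2L+3)]$. Restoring $m$ and writing
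$\delta_L=h_L-5/2$, we find
\begin{equation}
{\cal C}_L=1+\kappa\delta_L+\frac{\vec p^{\,2}}{m^2}
\left[-\frac{(L+2)^2}{2(2L+3)}+\kappa\,\delta'_L\right]+O(\vec p^{\,4}),
\end{equation}
where
\begin{align}
\delta'_L={}&\frac{(L+1)(L+2)}{2(2L+3)}\,\delta_{L+2}-\frac{L+2}2\,\delta_L
+(L+1)(h_L-h_{L+1})\nonumber\\
&+\frac43\left(\ln\frac\mu{2m}+\sum_{k=1}^L\frac1k\right)-\frac{10}9 .
\end{align}
The first two cases are
\begin{equation}
\delta'_0=\frac{19}{18}-\frac{\pi^2}8+\frac43\ln\frac\mu{2m},\qquad
\delta'_2=\frac{85}{126}-\frac{33\pi^2}{56}+\frac{78}7\ln2
+\frac43\ln\frac\mu{2m}.
\end{equation}
The value of $\delta'_0$ agrees with Jia et al.~\cite{JYSX}, which
tests~(\ref{ZS}) away from threshold. The value of $\delta'_2$ applies to the
$\eta_{c2}$ and $\eta_{b2}$, for which~\cite{YSZZZ,ZWYW} keep only the leading
order in $v$.

These are the coefficients of the operators built from quark fields and
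derivatives. For $L\ge2$ an operator with the chromomagnetic field can enter at
relative order $v^2$, and we have not computed its coefficient. Note also that
the Born coefficient of $\vec p^{\,2}/m^2$ grows like $-L/4$, whereas
$\delta_L$ stays bounded. This supports the emphasis of~\cite{Mu} on
relativistic effects for orbitally excited states.

\section{Summary and Conclusion}

We have obtained the one-loop QCD corrections to the two-photon annihilation of
heavy quark-antiquark states with any spin. On the cone $\vec p^{\,2}=0$ the
hard amplitude reduces to the six functions~(\ref{gen}). Their Taylor
coefficients~(\ref{res1}) and~(\ref{res3}) are rational combinations of $1$,
$\ln2$ and $\pi^2$. They contain the five known one-loop amplitudes and extend
them to all higher partial waves. For singlets we have in addition given the
full velocity dependence of the one-loop quark-antiquark coefficient.

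For $J=L$ and $J=L+1$ the correction factor approaches $1-4\alpha_s/\pi$ at
large spin. Radiative corrections therefore remain important for the highly
excited states which quark models have so far treated with Born graphs.
Absolute widths still require $R^{(L)}(0)$ from a potential model or from the
lattice. The two-loop terms, which are large for the lowest charmonium
states~\cite{SFJL,YSZZZ}, remain open for $L\ge3$.

\begin{table}
\caption{Weights $W$ and one-loop coefficients $\delta$ for all states up to
spin six. In Eq.~(\ref{width}) one has $C=1+\kappa\delta$, except in the rows
marked with an asterisk, where $C=\kappa\delta$. The last column gives the
earlier calculation where one exists.}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{ruledtabular}
\begin{tabular}{lccccrc}
State&$J^{PC}$&$\lambda$&$W$&$\delta$&Value&Ref.\\ \hline
$^1S_0$&$0^{-+}$&0&1&$\frac{\pi^2}8-\frac52$&$-1.2663$&\cite{HB}\\
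$^3P_0$&$0^{++}$&0&9&$\frac{\pi^2}8-\frac76$&$0.0670$&\cite{BCGR}\\
$^3P_2$&$2^{++}$&2&$\frac{12}5$&$-2$&$-2.0000$&\cite{BCGR}\\
 & &$0^*$&$\frac25$&$\frac{3\pi^2}8-6\ln2+1$&$0.5422$&\cite{SFJL}\\
$^1D_2$&$2^{-+}$&0&1&$\frac{3\pi^2}8-6\ln2-1$&$-1.4578$&\cite{YSZZZ}\\ \hline
$^3F_2$&$2^{++}$&0&$\frac{49}{15}$&$\frac{9\pi^2}{112}-\frac{17}7\ln2-\frac12$
 &$-1.3903$&\\
 & &2&$\frac{125}{18}$&$\frac{16}{75}\ln2-\frac{121}{75}$&$-1.4655$&\\
$^3F_3$&$3^{++}$&2&$\frac{10}9$&$\frac{22}3\ln2-\frac{19}3$&$-1.2503$&\\
$^3F_4$&$4^{++}$&2&$\frac{10}9$&$6\ln2-6$&$-1.8411$&\\
 & &$0^*$&$\frac49$&$\frac{5\pi^2}8-\frac{80}3\ln2+\frac{77}6$&$0.5179$&\\
$^1G_4$&$4^{-+}$&0&1&$\frac{5\pi^2}8-\frac{80}3\ln2+\frac{65}6$&$-1.4821$&\\
$^3H_4$&$4^{++}$&0&$\frac{121}{45}$&
 $\frac{15\pi^2}{176}-\frac{104}{11}\ln2+\frac{49}{12}$&$-1.6289$&\\
 & &2&$\frac{6241}{1800}$&$\frac{1714}{395}\ln2-\frac{5591}{1185}$&$-1.7104$&\\
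$^3H_5$&$5^{++}$&2&$\frac{28}{25}$&$\frac{608}{15}\ln2-\frac{1327}{45}$
 &$-1.3933$&\\
$^3H_6$&$6^{++}$&2&$\frac{56}{65}$&$\frac{160}3\ln2-\frac{697}{18}$
 &$-1.7544$&\\
 & &$0^*$&$\frac6{13}$&$\frac{7\pi^2}8-\frac{1456}{15}\ln2+\frac{2662}{45}$
 &$0.5100$&\\
$^1I_6$&$6^{-+}$&0&1&$\frac{7\pi^2}8-\frac{1456}{15}\ln2+\frac{2572}{45}$
 &$-1.4900$&\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
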